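\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\z}{\mathbb{Z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title{Generalised Markov numbers via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Karpenkov and van Son
that relates generalised Markov numbers to the Markov spectrum.
It rests on an identity expressing the quadratic form of a matrix product $AB$
through the form of one factor and the commutator $BA-AB$.
Going down the Markov tree only multiplies this commutator by $A$ or by $B$,
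which keeps all terms of the identity nonnegative.
The proof needs no sails, no lattice trigonometry, and no combinatorics of words.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we show that the generalised Markov theory of O.~Karpenkov and
M.~van Son~\cite{KvS} follows from a few computations with $2\times2$ matrices.

\vspace{2mm}

{\noindent\bf Minima of indefinite forms.}
We first fix the terminology.

\begin{definition}
Consider a real binary quadratic form $f$ with discriminant $\Delta(f)>0$.
Its {\it Markov minimum} $m(f)$ is the infimum of $|f|$ over the nonzero points of $\z^2$.
The numbers $\sqrt{\Delta(f)}/m(f)$ make up the {\it Markov spectrum}.
\end{definition}

{\noindent\bf History and background.}
A.~Markov~\cite{Markov} described the spectrum below $3$.
His forms come from a binary tree of sequences, obtained from $(1,1)$ and $(2,2)$
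by concatenation, and their minima are the Markov numbers.
H.~Cohn~\cite{Cohn} restated this theory in terms of products of matrices.
For modern accounts we refer to M.~Aigner~\cite{Aigner}, C.~Reutenauer~\cite{Reutenauer},
and B.~Springborn~\cite{Springborn}.

In~\cite{KvS} the two initial sequences are replaced by a general pair $\mu,\nu$.
Under suitable conditions every form in the resulting tree attains its Markov minimum
at $(1,0)$, so each generalised Markov number gives an explicit point of the spectrum.
This is Corollary~7.11 of~\cite{KvS}, and it is the substance of the main result there,
Theorem~6.20. (We use the numbering of the first arXiv version.)
The proof combines a case analysis of the skew-lexicographic order on concatenations,
a comparison of forms through their roots, the theory of periodic sails,
and the classification of integer angles by their LLS sequences.
We know of no other proof in this generality.
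A different family of generalised Markov numbers, coming from cluster algebras,
was related to the spectrum by Y.~Gyoda~\cite{Gyoda}.

\vspace{2mm}

{\noindent\bf Main objectives of this paper.}
We prove these results in full (Theorem~\ref{main}), in the following steps.

\begin{itemize}
\item The order conditions on $\mu,\nu$ become two sign conditions on the commutator
of their matrices. These pass from a vertex of the tree to its children
(Lemmas~\ref{root} and~\ref{children}).

\item An exact identity (Lemma~\ref{identity}) then gives the minimum of each new form,
together with its uniqueness (Proposition~\ref{step}).

\item Negative values of the forms are handled by transposition, and
the recurrence for generalised Markov numbers by the Cayley--Hamilton theorem.
\end{itemize}

The generators need not be evenly-prime, as they are in~\cite{KvS}.
The commutator also gives a finite test that can be used in place of the
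infinitely many palindromic conditions of~\cite{KvS} (Proposition~\ref{test}).

\vspace{2mm}

{\noindent\bf Sources of the ideas.}
The induction along the tree, with one period of a form cut into two parts at $(1,0)$,
is taken from~\cite{KvS}.
The matrix $BA-AB$ is the Lie product of hyperbolic geometry, usually associated with T.~J{\o}rgensen.
It is classical that it conjugates $A$ and $B$ to their inverses and detects whether
their axes cross; see W.M.~Goldman~\cite{Goldman}.
For one particular pair of Cohn matrices, C.~Lagisquet, E.~Pelantov\'a, S.~Tavenas, and
L.~Vuillon~\cite{LPTV} used it to compare entries of products.
The form $\det(v,Xv)$ and its behaviour under conjugation and transposition are standard
(see, e.g., \cite[Section~2]{KM}), as is the use of the Cayley--Hamilton theorem for Cohn matrices.
Our contribution is Lemma~\ref{identity} and its use with Lemma~\ref{children}.

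\vspace{2mm}

{\noindent\bf Organisation of the paper.}
Section~\ref{prelim} contains the notation for matrices and forms.
In Section~\ref{statement} we define Markov triple-graphs and formulate the theorem.
We prove it in Section~\ref{proofs}.

\section{Sequences, matrices, and forms}\label{prelim}

In Subsection~\ref{forms} we attach a quadratic form to a matrix.
Further in Subsection~\ref{reduced} we specialise to the matrices of continued fractions.

\subsection{The form of a matrix}\label{forms}

Vectors $v=(x,y)$ are regarded as columns, and $e=(1,0)$.

\begin{definition}
For a real matrix $X=\left(\begin{smallmatrix}a&c\\ b&d\end{smallmatrix}\right)$ set
$$
f_X(v)=\det(v,Xv)=bx^2+(d-a)xy-cy^2,
\qquad
\ell(X)=f_X(e)=b.
$$
\end{definition}

Let $P^*=(\tr P)I-P$ be the adjugate of $P$, so that $P^*P=(\det P)I$.
Since $\det(Pu,w)=\det(u,P^*w)$, we have
\begin{equation}\label{change}
f_X(Pv)=f_{P^*XP}(v).
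\end{equation}
In particular $f_X(Pv)=\det P\cdot f_X(v)$ whenever $P$ commutes with $X$.

\subsection{Reduced matrices and their forms}\label{reduced}

All sequences below consist of positive integers.
For $\alpha=(a_1,\ldots,a_n)$ we write $\overline\alpha$ for the reversed sequence and
$\langle\alpha\rangle$ for the infinite sequence with period $\alpha$.
Concatenation is denoted by $\alpha\beta$. Set
$$
M_\alpha=\prod_{i=1}^n\begin{pmatrix}0&1\\1&a_i\end{pmatrix},
\qquad
f_\alpha=f_{M_\alpha},
\qquad
\breve K(\alpha)=\ell(M_\alpha).
$$
Then $M_{\alpha\beta}=M_\alpha M_\beta$ and $M_{\overline\alpha}=M_\alpha^T$.
In terms of the usual continuants $K$,
\begin{equation}\label{continuants}
M_\alpha=
\begin{pmatrix}
K(a_2,\ldots,a_{n-1})&K(a_2,\ldots,a_n)\\
K(a_1,\ldots,a_{n-1})&K(a_1,\ldots,a_n)
\end{pmatrix}.
\end{equation}

We call $\alpha$ {\it even} if $n$ is even and positive.
In this case $M_\alpha$ lies in $\SL(2,\z)$ and has positive entries, and
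\begin{equation}\label{roots}
f_\alpha=\breve K(\alpha)\,(x-p_\alpha y)(x+q_\alpha y),
\qquad
p_\alpha=[0;\langle\alpha\rangle],
\quad
q_\alpha=[\langle\overline\alpha\rangle].
\end{equation}
Indeed, the $i$-th factor of $M_\alpha$ acts on $z=x/y$ by $z\mapsto1/(a_i+z)$,
and its inverse acts on $w=-z$ by $w\mapsto a_i+1/w$.
Hence $M_\alpha$ preserves the lines $z=p_\alpha$ and $z=-q_\alpha$, and $f_\alpha$ vanishes on them.
The continued fractions $p_\alpha$ and $q_\alpha$ are infinite,
so $f_\alpha$ has no integer zeros except the origin.

\begin{definition}
Let $A\in\SL(2,\z)$ have positive entries.
We say that $A$ is {\it semi-extremal} if $\ell(A)$ is the least positive value of $f_A$ on $\z^2$,
and {\it extremal} if $m(f_A)=\ell(A)$.
The same terms apply to $\alpha$ and $f_\alpha$ when $A=M_\alpha$.
\end{definition}

\section{The generalised Markov theorem}\label{statement}

We recall the triple-graphs of~\cite{KvS} in Subsection~\ref{graphs}.
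The theorem itself is stated in Subsection~\ref{diagram}.

\subsection{Markov and almost Markov triple-graphs}\label{graphs}

Let $\mu$ and $\nu$ be even sequences.
The {\it triple-graph} $\G_\oplus(\mu,\nu)$ grows from the root $(\mu,\mu\nu,\nu)$ by the rule that
$(\alpha,\alpha\beta,\beta)$ has the two children
$$
(\alpha,\alpha\alpha\beta,\alpha\beta)
\qquad\hbox{and}\qquad
(\alpha\beta,\alpha\beta\beta,\beta).
$$
Every sequence in it other than $\mu$ and $\nu$ is the middle element of some triple.

\begin{definition}\label{markov-graph}
The graph $\G_\oplus(\mu,\nu)$ is {\it almost Markov} if
\begin{itemize}
\item[(a)] $p_\mu>p_\nu$ and $q_\mu<q_\nu$;
\item[(b)] $\mu$ and $\nu$ are semi-extremal.
\end{itemize}
It is {\it Markov} if in addition
\begin{itemize}
\item[(c)] each of its sequences $(a_1,\ldots,a_n)$ is {\it evenly palindromic}, that is,
for some $k$ we have $a_{k+j}=a_{k-j-1}$ for all $j$, with indices taken modulo $n$.
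\end{itemize}
The values of $\breve K$ on the sequences of a Markov graph are the {\it generalised Markov numbers}.
\end{definition}

\begin{remark}
These are Definitions~6.8--6.10 of~\cite{KvS}, without the evenly-prime requirement.
The skew-lexicographic order $\prec$ used there is the order of the values of continued fractions,
so (a) says that $\langle\mu\rangle\prec\langle\nu\rangle$ and
$\langle\overline\mu\rangle\prec\langle\overline\nu\rangle$.
The set $f_\alpha>0$ consists of the cone containing $e$ and its opposite, so (b) says that
$g=f_\alpha/\breve K(\alpha)$ is minimal at $e$ among the integer points of this cone,
for $\alpha=\mu,\nu$.

Our $g$ is the form used in Proposition~7.3 and Example~7.10 of~\cite{KvS}.
The subscripts printed in Definition~6.8 interchange the roles of $x$ and $y$.
This cannot be intended: for the classical sequence $(1,1,2,2)$ it would give
$x^2-\frac97xy-\frac57y^2$, whose value at $(2,1)$ is $\frac57<1$.
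\end{remark}

\subsection{The theorem in one diagram}\label{diagram}

Replace each sequence $\omega$ of $\G_\oplus(\mu,\nu)$ by $M_\omega$, by $f_\omega$,
or by the pair $(\omega,\breve K(\omega))$.
This gives three more triple-graphs, the last of which is denoted by $\G_\otimes(\mu,\nu)$.
They are linked by the following maps, which act on each element of a triple
and are lettered as in~\cite{KvS}:
$$
\G_\otimes(\mu,\nu)
\underset{\mathsf P}{\overset{\mathsf Q}{\rightleftarrows}}
\hbox{sequences}
\underset{\mathsf B}{\overset{\mathsf A}{\rightleftarrows}}
\hbox{matrices}
\underset{\mathsf F}{\overset{\mathsf E}{\rightleftarrows}}
\hbox{forms}
\overset{\mathsf X}{\longrightarrow}
\hbox{spectrum}.
$$

{\bf Maps $\mathsf A$, $\mathsf E$, $\mathsf X$:}
$\omega\mapsto M_\omega$, \ $M\mapsto f_M$, \ and \ $f\mapsto\sqrt{\Delta(f)}/m(f)$.

\vspace{1mm}

{\bf Map $\mathsf B$:}
$\left(\begin{smallmatrix}a&c\\ b&d\end{smallmatrix}\right)\mapsto
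(a_1,\ldots,a_{n-1},\lfloor(d-1)/b\rfloor)$,
where $a_1,\ldots,a_{n-1}$ are the elements of the continued fraction of odd length for $b/a$.

\vspace{1mm}

{\bf Map $\mathsf F$:}
$bx^2+hxy-cy^2\mapsto\left(\begin{smallmatrix}a&c\\ b&a+h\end{smallmatrix}\right)$,
where $2a+h=\sqrt{h^2+4bc+4}$.

\vspace{1mm}

{\bf Maps $\mathsf P$, $\mathsf Q$:}
these attach and forget the number $\breve K(\omega)$.
Maps $\mathsf T$ and $\mathsf R$ read this number from the matrix and from the form,
as $\ell(M)$ and as $f(e)$.

\vspace{1mm}

{\bf Maps $\mathsf Z$, $\mathsf W$:}
$M\mapsto\sqrt{(\tr M)^2-4}\,/\,\ell(M)$, and the same expression
written in the continuants~(\ref{continuants}) of $\omega$.

\vspace{1mm}

The remaining maps are the compositions
$\mathsf C=\mathsf E\circ\mathsf A$, $\mathsf D=\mathsf B\circ\mathsf F$,
$\mathsf S=\mathsf C\circ\mathsf Q$, and $\mathsf Y=\mathsf W\circ\mathsf Q$.

\begin{theorem}\label{main}
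Let $\G_\oplus(\mu,\nu)$ be an almost Markov triple-graph, and let $\omega$ be any of its sequences.

\vspace{1mm}

{\noindent$($i$)$}
The sequence $\omega$ is semi-extremal.
If it is a middle element, then the integer points where $f_\omega=\breve K(\omega)$ are exactly
$\pm M_\omega^ke$, $k\in\z$.

\vspace{1mm}

{\noindent$($ii$)$}
If $\omega$ is evenly palindromic, then it is extremal, and $f_\omega$ represents the element
$$
\frac{\sqrt{(\tr M_\omega)^2-4}}{\breve K(\omega)}
$$
of the Markov spectrum.

\vspace{1mm}

{\noindent$($iii$)$}
The graph is a binary tree, and each triple is determined by its middle element.

\vspace{1mm}

{\noindent$($iv$)$}
For every even sequence $\alpha$ and all finite, possibly empty, sequences $\lambda$ and $\rho$,
$$
\breve K(\lambda\alpha\alpha\rho)+\breve K(\lambda\rho)=\tr M_\alpha\cdot\breve K(\lambda\alpha\rho).
$$
In particular $\tr M_\alpha=\breve K(\alpha\alpha)/\breve K(\alpha)$, and
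the middle numbers of the children of $(\alpha,\alpha\beta,\beta)$ are
$$
\tr M_\alpha\cdot\breve K(\alpha\beta)-\breve K(\beta)
\qquad\hbox{and}\qquad
\tr M_\beta\cdot\breve K(\alpha\beta)-\breve K(\alpha).
$$

{\noindent$($v$)$}
If the graph is Markov, then all its sequences, matrices, and forms are extremal,
opposite arrows of the diagram are mutually inverse, and the diagram commutes.
\end{theorem}

Items (i) and (ii) give Corollary~7.11 of~\cite{KvS} and its almost Markov version.
Item (iv) gives Theorem~7.15 and Corollary~7.19, and Item (v) is Theorem~6.20.

\begin{remark}
In~\cite{KvS} uniqueness of the minimum is stated on the sail of the cone containing $e$
(the boundary of the convex hull of its integer points),
up to lattice preserving translations of the sail.
The powers of $M_\omega$ are such translations, so this follows from Item~(i).

For $\mu$ and $\nu$ themselves, uniqueness has to be part of hypothesis (b),
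which is how the proof in~\cite{KvS} reads it. We do not need this stronger hypothesis,
and it is not automatic. For $\mu=(2,1,2,2,1,2)$ we have $f_\mu=9h$ with $h=3x^2+7xy-3y^2$.
The values of $h$ avoid $\pm1$ modulo $5$ and $2$ modulo $4$, so $m(h)=3=h(1,0)=h(3,8)$.
If $P\in\SL(2,\z)$ preserves $h$, then it commutes with $M_\mu$, so $f_P$ is an integer multiple of $h$.
Thus $3$ divides $\ell(P)$, and $Pe\ne(3,8)$.
\end{remark}

\section{Commutators and proofs}\label{proofs}

In Subsection~\ref{pairs} we follow the commutator down the tree.
Subsection~\ref{product} contains the key identity and the step of the induction.
We deduce Theorem~\ref{main} in Subsection~\ref{main-proof}.
Finally in Subsection~\ref{finite} we give the finite test.

\subsection{Positive pairs}\label{pairs}

From now on $A$ and $B$ are $\SL(2,\z)$ matrices with positive entries, and
$$
C=C(A,B)=BA-AB.
$$
Every commutator has zero trace, and
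\begin{equation}\label{descent}
C(A,AB)=AC,\qquad C(AB,B)=CB.
\end{equation}

\begin{definition}
The pair $(A,B)$ is {\it positive} if $\det C>0$ and $\ell(C)>0$.
\end{definition}

\begin{lemma}\label{root}
If $p_\mu>p_\nu$ and $q_\mu<q_\nu$, then $(M_\mu,M_\nu)$ is positive.
\end{lemma}

\begin{proof}
Write $p,q,p',q'$ for $p_\mu,q_\mu,p_\nu,q_\nu$.
By~(\ref{roots}), the matrix $M_\mu$ differs from
$\breve K(\mu)\left(\begin{smallmatrix}p-q&pq\\1&0\end{smallmatrix}\right)$
by a scalar matrix, and similarly for $M_\nu$. Hence $C(M_\mu,M_\nu)$ is a positive multiple of
$$
\begin{pmatrix}
p'q'-pq& pq(p'-q')-p'q'(p-q)\\
(p-p')+(q'-q)& pq-p'q'
\end{pmatrix}.
$$
The lower left entry is positive, and so is the determinant, which equals
$(p-p')(q'-q)(p+q')(p'+q)$.
\end{proof}

\begin{lemma}\label{children}
If $(A,B)$ is positive, then so are $(A,AB)$ and $(AB,B)$.
\end{lemma}

\begin{proof}
The commutators $AC$ and $CB$ have the same determinant as $C$.
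Suppose that $\ell(AC)\le0$. Then $\ell(AC+\tau C)=0$ for some $\tau\ge0$.
The matrix $AC+\tau C$ is triangular with zero trace, so its determinant is not positive.
But this determinant is $(\tau^2+\tau\tr A+1)\det C>0$.
The same argument applies to $CB+\tau C$.
\end{proof}

\subsection{The form of a product}\label{product}

The whole proof rests on the next lemma.

\begin{lemma}\label{identity}
For all real $s$ and $t$ we have
$$
\begin{aligned}
f_{AB}(v)&=\frac{f_A(v)}{\ell(A)}\,\ell(AB)+st\,\ell(AC)+t^2\ell(C)
&&\hbox{at } v=se+tAe,\\
f_{AB}(v)&=\frac{f_B(v)}{\ell(B)}\,\ell(AB)+st\,\ell(CB)+t^2\ell(C)
&&\hbox{at } v=se+tB^{-1}e.
\end{aligned}
$$
The two fractions equal $s^2+st\tr A+t^2$ and $s^2+st\tr B+t^2$ respectively.
\end{lemma}

\begin{proof}
Let $P=sI+tA$. Then $BP=PB+tC$ and $P^*A=sA+tI$, so
$$
P^*ABP=\det P\cdot AB+t(sA+tI)C.
$$
Now let $P=sI+tB^{-1}$. Then $P^*A=AP^*+tC$ and $BP=sB+tI$, so
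$$
P^*ABP=\det P\cdot AB+tC(sB+tI).
$$
In both cases $v=Pe$. By~(\ref{change}) the lower left entry of $P^*ABP$ is $f_{AB}(v)$,
and the fraction in the statement is $\det P$.
\end{proof}

\begin{proposition}\label{step}
Let $(A,B)$ be a positive pair of semi-extremal matrices.
Then $N=AB$ is semi-extremal, and the integer points where $f_N=\ell(N)$ are exactly $\pm N^ke$, $k\in\z$.
\end{proposition}

\begin{proof}
Let $v$ be an integer point with $f_N(v)>0$.
Replacing $v$ by $\pm N^kv$ does not change $f_N(v)$.

Let $\theta>1$ and $\theta^{-1}$ be the eigenvalues of $N$.
Take coordinates $(\xi,\eta)$ along the corresponding eigenvectors, both positive at $e$.
Then $f_N$ is a positive multiple of $\xi\eta$, and $N$ multiplies $\xi/\eta$ by $\theta^2$.
So we may assume that $v$ lies in the angle spanned by $e$ and $Ne$.
The vectors $e$, $Ae$, $Ne$ lie in the first quadrant, so this angle is covered by
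the angle spanned by $e,Ae$ and the angle spanned by $Ne,Ae$.
The matrix $N^{-1}$ takes the latter to the angle spanned by $e,B^{-1}e$.
Hence we may assume that
$$
v=se+tAe\quad\hbox{or}\quad v=se+tB^{-1}e,
\qquad s,t\ge0.
$$

Apply Lemma~\ref{identity}. The fraction there is positive, so it is at least $1$,
because $A$ and $B$ are semi-extremal.
By Lemma~\ref{children} we have $\ell(AC)>0$ and $\ell(CB)>0$. Therefore
$$
f_N(v)\ge\ell(N)+t^2\ell(C)\ge\ell(N).
$$
If $f_N(v)=\ell(N)$, then $t=0$ and $f_N(v)=s^2\ell(N)$, so $v=e$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{main-proof}

{\it Item $($i$)$.}
By Lemmas~\ref{root} and~\ref{children}, the pair $(M_\alpha,M_\beta)$ is positive
for every triple $(\alpha,\alpha\beta,\beta)$ of the graph.
The sequences $\mu$ and $\nu$ are semi-extremal by assumption,
so Proposition~\ref{step} gives the claim by induction on the level of the triple.

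\vspace{2mm}

{\it Item $($ii$)$.}
The palindromic condition says that $\overline\omega$ is the cyclic shift of $\omega$ by $2k-2$ places.
Thus $\omega=\gamma\delta$ and $\overline\omega=\delta\gamma$, where $\gamma$ is even or empty.
Hence $M_\gamma\in\SL(2,\z)$ and $M_\gamma^{-1}M_\omega M_\gamma=M_\omega^T$. By~(\ref{change}),
$$
f_\omega(M_\gamma v)=f_{M_\omega^T}(x,y)=-f_\omega(y,-x).
$$
So the set of values of $f_\omega$ on $\z^2\setminus\{0\}$ is symmetric about $0$.
It does not contain $0$, and Item~(i) gives $m(f_\omega)=\breve K(\omega)$.
It remains to note that $\Delta(f_\omega)=(\tr M_\omega)^2-4$.

\vspace{2mm}

{\it Item $($iii$)$.}
For $X=\left(\begin{smallmatrix}a&c\\ b&d\end{smallmatrix}\right)$ put $\kappa(X)=(d-a)/b$. Then
$$
\ell\big(C(A,B)\big)=\ell(A)\ell(B)\big(\kappa(B)-\kappa(A)\big).
$$
Hence $\kappa(A)<\kappa(AB)<\kappa(B)$ for each triple of matrices $(A,AB,B)$ of the graph.
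The point $\kappa(AB)$ cuts the open interval $(\kappa(A),\kappa(B))$ into the intervals of the two children.
Therefore different descending paths from the root end at different middle elements.

\vspace{2mm}

{\it Item $($iv$)$.}
Multiply the Cayley--Hamilton identity $M_\alpha^2+I=\tr M_\alpha\cdot M_\alpha$
by $M_\lambda$ on the left and by $M_\rho$ on the right, and compare the lower left entries.
For the special cases take $\lambda$ or $\rho$ (or both) empty, and use $\ell(I)=0$.

\vspace{2mm}

{\it Item $($v$)$.}
Item~(ii) gives extremality and the equalities
$\mathsf X\circ\mathsf C=\mathsf Z\circ\mathsf A=\mathsf W$.
Maps $\mathsf P$, $\mathsf T$, and $\mathsf R$ agree by the definition of $\breve K$.
Let $M_\omega=\left(\begin{smallmatrix}a&c\\ b&d\end{smallmatrix}\right)$.
Map $\mathsf F$ inverts $\mathsf E$, since $a+d=\sqrt{\Delta(f_\omega)+4}$.
By~(\ref{continuants}), the fraction $b/a$ has the elements $a_1,\ldots,a_{n-1}$, and
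$d=a_nb+K(a_1,\ldots,a_{n-2})$, where the last term lies between $1$ and $b$.
So $\mathsf B$ inverts $\mathsf A$. The other maps are compositions of these.
\qed

\subsection{A finite test for extremality}\label{finite}

Condition~(c) of Definition~\ref{markov-graph} concerns infinitely many sequences.
It was needed only to change the sign of the form, and the commutator can often do this instead.

\begin{proposition}\label{test}
Let $\G_\oplus(\mu,\nu)$ be almost Markov, and let $C(M_\mu,M_\nu)$ be a scalar multiple of
an $\SL(2,\z)$ matrix. Then all sequences of the graph are extremal.
The condition on the commutator holds whenever $\mu=\overline\mu$ and $\nu=\overline\nu$.
\end{proposition}

\begin{proof}
By~(\ref{descent}), for each triple $(A,AB,B)$ the commutator $C$ is a nonzero multiple of some $J\in\SL(2,\z)$.
Let $X$ be $A$ or $B$. Both $J$ and $XJ$ have zero trace, again by~(\ref{descent}).
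Hence $XJ=-(XJ)^*=JX^*$, and~(\ref{change}) gives $f_X(Jv)=f_{X^*}(v)=-f_X(v)$.
Every sequence is an outer element of some triple, so we conclude as in Item~(ii).

If $\mu$ and $\nu$ are palindromes, then their matrices are symmetric.
The commutator is then skew-symmetric, that is, a multiple of
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
\end{proof}

\begin{example}
The sequence $(r,r)$ is semi-extremal, since its form is $r(x^2+rxy-y^2)$.
So for $r<r'$ every sequence of $\G_\oplus\big((r,r),(r',r')\big)$ is extremal.
In~\cite{KvS} this case relies on a separate palindromicity theorem of M.~van Son~\cite{vanSon}.
For Markov's own tree $r=1$ and $r'=2$, and the first identity of Lemma~\ref{identity} at the root reads
$$
f_{(1,1,2,2)}(s+t,t)=5(s^2+3st+t^2)+4st+2t^2.
$$
\end{example}

\end{document}
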